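\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\Dhat}{\widehat{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title[Nonvanishing of shifted convolution values]{Nonvanishing and transcendence of special values of shifted convolution Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mertens and Ono showed that certain special values of shifted convolution Dirichlet series are coefficients of mixed mock modular forms. We prove the analogue of Lehmer's conjecture for these values at all large shifts. For any two newforms with rational coefficients and without complex multiplication, only finitely many of the values vanish, apart from one obvious parity obstruction. For a pair of elliptic curves, all but finitely many of them are transcendental.
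\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

For $i=1,2$, let
\[
f_i(\tau)=\sum_{n=1}^\infty a_i(n)q^n\in S_{k_i}(\Gamma_0(N_i)),\qquad q:=e^{2\pi i\tau},
\]
be cusp forms with real coefficients and even weights $k_1\ge k_2$. Shifting one of the factors in their Rankin-Selberg convolution gives the series $\sum_n a_1(n)a_2(n+h)n^{-s}$. Such series go back to Selberg \cite{Selberg}, and in this form they were studied by Hoffstein and Hulse \cite{HH}. Mertens and Ono \cite{MO} found that symmetrized versions have a modular structure at $s=k_1-1$. Put $\nu:=\frac{k_1-k_2}{2}$ and
\[
P(x,y):=\sum_{\mu=0}^{\nu}(-1)^\mu\binom{\nu-k_1+1}{\nu-\mu}\binom{\nu+k_2-1}{\mu}x^\mu y^{\nu-\mu}.
\]
Their special values, denoted $\Dhat^{(\nu)}(f_2,f_1,h;k_1-1)$ in \cite{MO}, are the conditionally convergent sums
\begin{equation}\label{eq:def}
\Dhat(h):=\sum_{n=1}^\infty a_1(n)a_2(n+h)\left(\frac{P(-n,n+h)}{n^{k_1-1}}-\frac{P(-1,1)}{(n+h)^{k_1-\nu-1}}\right)\qquad(h\ge1).
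\end{equation}
They proved that $\L(\tau):=\sum_{h\ge1}\Dhat(h)q^h$ is the sum of a mixed mock modular form and a weakly holomorphic quasimodular form.

Two basic questions about any family of special values are whether they vanish and whether they are transcendental. Take $f_1=f_2=\Delta=\sum\tau(n)q^n$, so that
\[
\Dhat(h)=\sum_{n=1}^\infty\tau(n)\tau(n+h)\left(\frac1{n^{11}}-\frac1{(n+h)^{11}}\right).
\]
The values computed in \cite{MO} follow Ramanujan's function closely:
\[
\begin{array}{|c||c|c|c|c|c|}
\hline h&1&2&3&4&5\\
\hline \Dhat(h)&-33.38\dots&266.43\dots&-1519.21\dots&4827.43\dots&-5704.33\dots\\
\hline \tau(h+1)&-24&252&-1472&4830&-6048\\
\hline
\end{array}
\]
There is no main term, and the nonvanishing of $\Dhat(h)$ is a problem of the same kind as Lehmer's conjecture \cite{Lehmer} that $\tau(n)\ne0$.

Earlier work on these values has other aims. Beckwith \cite{Beckwith} bounded them from above. Bringmann, Mertens, and Ono \cite{BMO} studied their $p$-adic properties, and Ali and Mani \cite{AM} gave closed formulas for certain elliptic curves. Das and Kalia \cite{DK} extended the theory to nearly holomorphic forms and to weight one. The closest work is that of Diamantis \cite{Diamantis}. For the CM form of weight $2$ and level $27$ he obtained a mean square asymptotic, and he located the first $h$ at which a given large inert prime enters the denominator of the normalized value. None of these results excludes infinitely many nontrivial zeros.

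We call $h$ \emph{admissible} unless $h$ is odd and $4$ divides both $N_1$ and $N_2$. Newforms are normalized by $a_i(1)=1$, and $N_i$ denotes the exact level.

\begin{theorem}\label{thm:main}
Suppose that $f_1$ and $f_2$ are newforms with rational coefficients and without complex multiplication. Then $\Dhat(h)\ne0$ for every sufficiently large admissible $h$. More generally, a finitely generated subgroup of $\C$ contains $\Dhat(h)$ for only finitely many admissible $h$.
\end{theorem}

\medskip
\noindent{\it Three remarks.}

\smallskip
\noindent
(1) Admissibility is necessary. A newform of level divisible by $4$ is supported on odd exponents, so every term of \eqref{eq:def} is zero when $h$ is not admissible. CM forms can have further forced zeros (see Example 2 of \cite{MO}).

\smallskip
\noindent
(2) We do not assume Lehmer's conjecture for $f_1$ or $f_2$, nor do we prove it. The theorem applies to elliptic curves, whose coefficients vanish for a positive proportion of $n$.

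\smallskip
\noindent
(3) The proof gives no effective bound for the last zero. Its constants depend on the unknown $\Q$-linear relations among the coefficients of a mock modular form.
\medskip

In weight $2$ we also settle the second question.

\begin{theorem}\label{thm:trans}
If $f_1$ and $f_2$ are the newforms of elliptic curves over $\Q$ without complex multiplication, then $\Dhat(h)$ is transcendental for all but finitely many admissible $h$.
\end{theorem}

In higher weight we cannot prove that any value is transcendental. The method does show, for $\Delta$, that one transcendental value would force almost all of them to be transcendental. This is the case $W=\overline{\Q}$ of the next statement.

\begin{corollary}\label{cor:delta}
Let $f_1=f_2=\Delta$, and let $W$ be a $\Q$-subspace of $\C$. Then $\Dhat(h)\in W$ either for all $h$ or for only finitely many $h$.
\end{corollary}

\begin{example}
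If $\sum a(n)q^n=\eta(\tau)^2\eta(11\tau)^2$, then Theorem~\ref{thm:trans} says that
\[
\sum_{n=1}^\infty\frac{a(n)a(n+h)}{n(n+h)}
\]
is transcendental for every large $h$.
\end{example}

\begin{example}
For $\Delta$, the formula in the introduction of \cite{MO} shows that $\beta\Dhat(h)\in\Q+\Q(\alpha^2-1464\alpha)$, where $\alpha=106.10455\dots$ and $\beta=2.8402\dots$. The number $\alpha$ is expected to be transcendental (see \cite{BOR}), but it is not known to be irrational. Theorem~\ref{thm:main} shows that $\Dhat(h)$ takes each value only finitely often, whatever the nature of $\alpha$ may be.
\end{example}

To prove these results, we apply a $\Q$-linear map $\lambda:\C\to\Q$ to the identity of Mertens and Ono, and we show that $\lambda(\Dhat(h))$ has an exponentially large denominator. At a prime $p$ of size comparable to $h$, the polar part of this number is a product of two factors. One is the $p$th coefficient of an Eichler integral. The other is a short linear combination of the $a_2(h-jp)$, and by Deligne's bound it is too small to cancel a large power of $p$ unless it is zero.

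Section~\ref{sec:nuts} collects the facts about modular forms that we need. In Section~\ref{sec:den} we show that the first factor has a large denominator for a positive proportion of primes. In Section~\ref{sec:sieve} we show that the second factor is rarely zero, and we then complete the proofs.

\section{Nuts and Bolts}\label{sec:nuts}

From now on $f_1$ and $f_2$ are as in Theorem~\ref{thm:main}, and constants may depend on them. We write $k:=k_1$, $N:=N_1$, and $\theta:=q\frac d{dq}$. The letters $p$ and $\ell$ denote primes, and $v_p$ is the $p$-adic valuation. We let $M_w^!(N)$ be the space of weakly holomorphic modular forms of weight $w$ on $\Gamma_0(N)$.

\subsection{Harmonic Maass forms and linear functionals}

By \cite{BF}, there is a harmonic Maass form $M=M^++M^-$ of weight $2-k$ on $\Gamma_0(N)$ with
\[
M^-(\tau)=\sum_{n=1}^\infty n^{1-k}a_1(n)\Gamma(k-1,4\pi n\operatorname{Im}\tau)q^{-n}.
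\]
We have $\theta^{k-1}M=\theta^{k-1}M^+\in M_k^!(N)$ (see Theorem 1.1 of \cite{BOR}). The Rankin-Cohen bracket of a series $\sum c(n)q^n$ of weight $2-k$ with $f_2$ is
\begin{equation}\label{eq:bracket}
\Big[\sum_n c(n)q^n,f_2\Big]_\nu=\sum_h q^h\sum_{n<h}c(n)P(n,h-n)a_2(h-n).
\end{equation}

\begin{theorem}[Theorem 1.1 of \cite{MO}]\label{thm:MO}
There is an $F\in\C E_2\oplus M_2^!(N_1N_2)$ for which
\[
\L=-\frac1{(k-2)!}[M^+,f_2]_\nu+F.
\]
\end{theorem}

Let $\lambda:\C\to\Q$ be $\Q$-linear, and let it act on $q$-series coefficientwise. It commutes with $\theta$ and with multiplication by rational $q$-series. The spaces $M_w(\Gamma_0(N))$ have bases with integer coefficients. After dividing by powers of $\Delta$, we see that $\lambda$ sends each element of $M_w^!(N)$ to an element of the same space whose coefficients are rational with bounded denominators. Likewise, $\lambda(F)$ has bounded denominators. We write
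\[
\Psi:=\lambda(M^+)=\sum_n c(n)q^n,\qquad \psi:=\theta^{k-1}\Psi=\sum_n b(n)q^n\in M_k^!(N).
\]
Replacing $\lambda$ by a multiple, we always assume that $b(n)=n^{k-1}c(n)$ is an integer for all $n$. We fix $m\ge1$ such that $\Delta^m\psi$ is holomorphic at the cusps.

\begin{definition}
We call $\lambda$ \emph{nondegenerate} if $\psi\notin\theta^{k-1}M_{2-k}^!(N)$.
\end{definition}

\begin{lemma}\label{lem:exist}
A nondegenerate $\lambda$ exists.
\end{lemma}

\begin{proof}
Write $\theta^{k-1}M^+=\sum\omega_i\psi_i$, where the $\psi_i\in M_k^!(N)$ have rational coefficients and the $\omega_i\in\C$ are linearly independent over $\Q$. If every $\lambda$ were degenerate, then every $\psi_i$ would lie in $\theta^{k-1}M^!_{2-k}(N)$. We would then have $\theta^{k-1}(M-R)=0$ for some $R\in M^!_{2-k}(N)$. By Bol's identity, the holomorphic part of $M-R$ would be constant at every cusp. The Bruinier-Funke pairing (Proposition 3.5 of \cite{BF}) expresses $\langle f_1,f_1\rangle$ linearly in the coefficients of negative index of these holomorphic parts. This gives the contradiction $f_1=0$.
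\end{proof}

\begin{lemma}\label{lem:hecke}
Fix $J\ge1$. For all large $p$ and all $1\le j\le J$, we have
\[
c(jp)\equiv a_1(j)j^{1-k}c(p)\pmod{\Z_{(p)}}.
\]
\end{lemma}

\begin{proof}
The newform $f_1$ is an eigenform of all the Hecke operators $T_j$ of level $N$. Therefore $R_j:=j^{k-1}M|_{2-k}T_j-a_1(j)M$ has no nonholomorphic part, and it lies in $M^!_{2-k}(N)$. For $p>j$, the $p$th coefficient of $\lambda(R_j)$ is $j^{k-1}c(jp)-a_1(j)c(p)$. The series $\lambda(R_1),\dots,\lambda(R_J)$ have bounded denominators.
\end{proof}

\subsection{Weight two}\label{sec:wt2}

Suppose that $k=2$. Then $M^+$ is given by Weierstrass functions (compare \cite{AGOR}). Put $z=z(\tau):=\sum a_1(n)q^n/n$. Its periods under $\Gamma_0(N)$ form a lattice $\Lambda$ with rational invariants, and $z$ induces a map $X_0(N)\to\C/\Lambda$ defined over $\Q$. Let $\wp,\zeta,\sigma$ be the Weierstrass functions of $\Lambda$.

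The quasi-periods of $\zeta$ can be written as $\eta(\omega)=s\omega+r\overline\omega$ for $\omega\in\Lambda$, and $r\ne0$ by Legendre's relation. Thus $\zeta(z)-sz-r\overline z$ is invariant under $\Gamma_0(N)$. Since $M^-=\overline z$, the function
\[
R:=M^++r^{-1}\zeta(z)-sr^{-1}z
\]
is a meromorphic function on $X_0(N)$. Its poles lie among the cusps and the preimages of the origin, so they are bounded by a divisor defined over $\Q$. Hence $R$ is a complex linear combination of elements of $\Q(X_0(N))$, and $\lambda(R)\in\Q(X_0(N))$. We obtain
\begin{equation}\label{eq:wt2}
\Psi=\lambda(R)+G,\qquad G:=x_1\zeta(z)+x_2z,\qquad x_1:=-\lambda(1/r),\quad x_2:=\lambda(s/r).
\end{equation}
By Legendre's relation, $G$ is $\Lambda$-periodic only if $x_1=x_2=0$. Therefore \emph{$\lambda$ is nondegenerate if and only if $(x_1,x_2)\ne(0,0)$}. We also note that every element of $\Q(X_0(N))$ is a quotient of integral modular forms, so its $q$-expansion is $p$-integral for all large $p$.

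\subsection{The first antiderivative}

Now suppose that $k\ge4$, and put
\[
g:=\sum_{n\ne0}\frac{b(n)}nq^n.
\]
This series converges on $\H$. Let $\mathcal F$ be the fraction field of the ring $\bigoplus_wM_w(\Gamma_0(N))[E_2]$ of quasimodular forms.

\begin{lemma}\label{lem:transc}
If $\lambda$ is nondegenerate, then $g$ is transcendental over $\mathcal F$.
\end{lemma}

\begin{proof}
Besides $\theta$, the field $\mathcal F$ carries the derivation $\mathsf W$ which multiplies a form by its weight, and the derivation $\partial:=12\,\partial/\partial E_2$. They satisfy $[\mathsf W,\theta]=2\theta$, $[\mathsf W,\partial]=-2\partial$, and $[\partial,\theta]=\mathsf W$ (see Section 5.3 of \cite{Zagier}). The kernel of $\theta$ is $\C$.

Suppose that $g$ has minimal polynomial $T^n+AT^{n-1}+\cdots$ over $\mathcal F$. Applying $\theta$ and using minimality gives $n\psi+\theta A=0$. Thus $\psi=\theta G_1$ with $G_1\in\mathcal F$. The element $\mathsf WG_1-(k-2)G_1$ is killed by $\theta$. After adding a constant to $G_1$, we may therefore assume that $G_1$ has weight $k-2$.

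We construct $G_i\in\mathcal F$ of weight $k-2i$, for $1\le i\le k-1$, with
\[
\theta^iG_i=\psi,\qquad\theta\partial G_i=-i(k-1-i)G_i.
\]
For $i=1$ this holds because $\partial\psi=0$. For $i\le k-2$, put $G_{i+1}:=-\partial G_i/(i(k-1-i))$. Then $\theta G_{i+1}=G_i$, and
\[
\theta\partial G_{i+1}=\partial G_i-(k-2i-2)G_{i+1}=-(i+1)(k-2-i)G_{i+1}.
\]
At the last step, $\partial G_{k-1}$ is a constant of weight $-k$, so it is zero. Hence $G_{k-1}$ is a meromorphic modular form of weight $2-k$. It has no poles on $\H$, because $\theta^{k-1}G_{k-1}=\psi$ has none. So $\lambda$ is degenerate.
\end{proof}

Modulo $p$, the role of $g$ is played by $\theta^{p-2}\psi$. It is essential for us that the weight of this form is linear in $p$, and not quadratic. This is familiar from the theory of theta cycles \cite{Jochnowitz}. We give a direct proof.

\begin{lemma}\label{lem:modp}
For $p>k$, the series $\Delta^m\theta^{p-2}\psi$ is congruent modulo $p$ to a $p$-integral holomorphic modular form on $\Gamma_0(N)$ of weight $12m+k-2+(k-1)(p-1)$.
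\end{lemma}

\begin{proof}
Put $n:=p-k+1$, and choose $s\ge1$ with $12s\equiv1\pmod p$. Consider the bracket
\[
[\psi,\Delta^s]_n=\sum_{\mu=0}^n(-1)^\mu\binom p{n-\mu}\binom{12s+n-1}\mu\theta^\mu\psi\cdot\theta^{n-\mu}\Delta^s.
\]
Modulo $p$, only the term $\mu=n$ survives, and its coefficient is $1$. So $\theta^n\psi$ is congruent to $\Delta^{-s}[\psi,\Delta^s]_n\in M^!_{2p-k+2}(N)$. Next, the operator
\[
\phi\longmapsto E_{p-1}\Big(\theta\phi-\frac w{12}E_2\phi\Big)+\frac w{12}E_{p+1}\phi
\]
takes weight $w$ to weight $w+p+1$. It agrees with $\theta$ modulo $p$, since $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2$. Applying it $k-3$ times gives a form congruent to $\theta^{p-2}\psi$ of weight $k-2+(k-1)(p-1)$. These operations commute with the action of $\SL_2(\Z)$ and do not increase pole orders at the cusps.
\end{proof}

\subsection{A zero estimate}

A series in $\C((t))$ is \emph{holonomic} if it satisfies a nonzero linear differential equation over $\C(t)$. Algebraic series are holonomic, as are sums, products, derivatives, and antiderivatives of holonomic series.

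\begin{lemma}\label{lem:zero}
Let $Z_1,\dots,Z_s\in\C[[t]]$ be holonomic. There is a $\gamma\ge1$ with the following property for all $d\ge2$ and $D\ge D_0(d)$. A polynomial in $t,Z_1,\dots,Z_s$, of degree at most $D$ in $t$ and total degree at most $2d$ in the $Z_i$, is either the zero series or vanishes to order at most $d^\gamma D$.
\end{lemma}

\begin{proof}
Shidlovskii's lemma (Chapter 3 of \cite{Shidlovskii}) says the following. Suppose that finitely many fixed series lie in a $\C(t)$-space of dimension $r$ which is stable under $d/dt$. Then their nonzero combinations, with polynomial coefficients of degree at most $D$, vanish to order at most $rD+O(1)$. If $1,Z_1,\dots,Z_s$ lie in such a space of dimension $r_0$, then our monomials lie in one of dimension at most $(2d+1)^{r_0}$.
\end{proof}

\section{Denominators of Eichler Integrals}\label{sec:den}

In this section $\lambda$ is fixed and nondegenerate, and constants may depend on it.

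\begin{proposition}\label{prop:den}
There is a $\delta>0$ such that, for all large $X$, at least $\delta X/\log X$ primes $p\in(\delta X,X]$ satisfy $v_p(c(p))\le-k/2$.
\end{proposition}

The proof uses the determinant method of arithmetic algebraization. For $k=2$ the argument is in essence that of the Chudnovskys \cite{CC} and Bost \cite{Bost}, and density versions of their criteria were given by Herblot \cite{Herblot}. We include it because we need the conclusion at every large scale $X$. For $k\ge4$ we draw on two sources. From Perelli and Zannier \cite{PZ} comes the idea of exploiting rationality of degree $O(p)$ modulo $p$. From Calegari, Dimitrov, and Tang \cite{CDT} comes the idea of playing many independent functions against a logarithmic archimedean cost.

\subsection{A reduction}

Fix $0<\delta<1$ for the moment, and let $X$ be large in terms of $\delta$. Call $p$ \emph{good} if $\delta X<p\le X$ and $v_p(c(p))>-k/2$. By Lemma~\ref{lem:hecke}, a good prime satisfies
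\begin{equation}\label{eq:good}
v_p(c(n))>-k/2\qquad\text{for all }n\le X.
\end{equation}
Let $e^B$ be the largest divisor of $\operatorname{lcm}(1,\dots,\lfloor X\rfloor)$ which has no good prime factor. We shall prove that
\begin{equation}\label{eq:B}
B\ge\delta_0X,
\end{equation}
where $0<\delta_0<1$ is independent of $\delta$. This suffices. Indeed, each prime contributes at most $\log X$ to $B$, and there are at most $2\delta X/\log X$ primes up to $\delta X$. The proposition then follows with $\delta=\delta_0/3$.

In both cases below we take $\gamma$ from Lemma~\ref{lem:zero}, fix a large integer $d$ independent of $\delta$, and put $D:=\lfloor X/d^\gamma\rfloor$. We show that $7dB\ge D$, which gives \eqref{eq:B}.

Suppose that $n$ linearly independent power series are given. The nonzero elements of their span have exactly $n$ distinct orders of vanishing $m_1<\dots<m_n$. We let $\mathcal D$ be the determinant formed by the coefficients of the given series at these exponents. Passing to a basis in echelon form shows that $\mathcal D\ne0$. It also shows that $\mathcal D$ is unchanged by a change of variable tangent to the identity, or by multiplying all the series by one series with constant term $1$.

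\subsection{The case $k\ge4$}

Put $t:=\Delta/E_4^3=q+\cdots$ and $u:=6m+(k-2)/2$, and define
\[
U:=E_2^{6u},\qquad V:=(\Delta^mg)^6,\qquad Z:=\Delta^u.
\]
If we assign weight $k-2$ to $g$, then all three have weight $12u$.

These series are holonomic in $t$. To see this, recall that $\varpi:=E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1728t)$ (Section 5.4 of \cite{Zagier}). It follows that
\[
\Delta=t\varpi^{12},\qquad\theta t=t\sqrt{1-1728t}\,\varpi^2,\qquad E_2=\sqrt{1-1728t}\,\Big(\varpi^2+12t\varpi\frac{d\varpi}{dt}\Big).
\]
Moreover, $dg/dt=\psi/\theta t$ is $\varpi^{k-2}$ times an algebraic function of $t$.

Consider the $n:=d^2D$ series
\[
\phi_{a,b,i}:=U^aV^bZ^{2d-a-b}E_4^{3i}\Delta^{D-i}=E_4^{3D}\,t^{D-i}U^aV^bZ^{2d-a-b},
\]
where $0\le a,b<d$ and $0\le i<D$. By Lemma~\ref{lem:transc} and the algebraic independence of $E_2,E_4,E_6$, the functions $t$, $U/Z$, and $V/Z$ are algebraically independent. So the $\phi_{a,b,i}$ are linearly independent, and Lemma~\ref{lem:zero} gives $m_n\le X$. We form $\mathcal D$ from the $q$-expansions, and we estimate it in three ways.

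\smallskip
\noindent\emph{Size.} On the line $\operatorname{Im}\tau=d^{-\gamma}$ we have $E_4^3,\Delta\ll d^{12\gamma}$, while $U,V,Z$ are bounded in terms of $d$. By Cauchy's formula, each entry of $\mathcal D$ is $O_d\big((Cd^{12\gamma})^D\big)$ with $C$ absolute. For large $D$ we therefore have
\[
\log|\mathcal D|\le C_1nD\log d,
\]
where $C_1$ is independent of $d$ and $\delta$.

\smallskip
\noindent\emph{Denominators.} Let $p$ be good. By \eqref{eq:good}, we have $v_p(b(jp))\ge k/2\ge2$ whenever $0<jp\le X$. Hence $g$ is $p$-integral up to $q^X$, and
\begin{equation}\label{eq:cong}
g\equiv\theta^{p-2}\psi\pmod p\qquad\text{up to }q^X.
\end{equation}
In particular, $e^Bg$ has integer coefficients up to $q^X$. It follows that $e^{6dnB}\mathcal D$ is a nonzero integer.

\smallskip
\noindent\emph{Divisibility.} Let $p$ be good. We use \eqref{eq:cong}, Lemma~\ref{lem:modp}, and the congruences $E_2\equiv E_{p+1}$ and $1\equiv E_{p-1}$. They show that each of $U,V,Z$ is congruent up to $q^X$ to a holomorphic form of weight $w_p:=12u+6(u+k)(p-1)$. Thus all the $\phi_{a,b,i}$ are congruent up to $q^X$ to holomorphic forms on $\Gamma_0(N)$ of the single weight $12D+2dw_p$. The rank of our matrix modulo $p$ is therefore at most $C_2(D+dp)$, where $C_2\ge1$ is independent of $d$ and $\delta$.

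Assume that $d^2\ge4C_2$, and put $X_1:=dD/(4C_2)\le X$. For good $p\le X_1$ the rank is at most $n/2$, and so $v_p(\mathcal D)\ge n/2$. By the prime number theorem, the sum of $\log p$ over these primes is at least $X_1/2-B$.

\smallskip
Together, the three estimates give
\[
\frac n2\Big(\frac{X_1}2-B\Big)\le6dnB+C_1nD\log d,
\qquad\text{and so}\qquad
7dB\ge\Big(\frac d{16C_2}-C_1\log d\Big)D.
\]
For $d$ large enough, the right hand side is at least $D$. This proves \eqref{eq:B} for $k\ge4$.

\subsection{The case $k=2$}

We use the notation of Section~\ref{sec:wt2}. Put $t:=-2\wp(z)/\wp'(z)$, which is $z+\cdots$ as a series in $z$ and $q+\cdots$ as a series in $q$. Put $H:=tG\in\Q[[t]]$. The derivative $dG/dt$ is an elliptic function, so it is algebraic over $\Q(t)$, and $H$ is holonomic. Since $G$ has a nonzero period, it takes infinitely many values on a generic fiber of $t$. Hence $H$ is transcendental over $\C(t)$.

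The $n:=dD$ series $t^iH^b$, with $0\le i<D$ and $0\le b<d$, are therefore linearly independent. Lemma~\ref{lem:zero} again gives $m_n\le X$. Put $\Sigma:=m_1+\dots+m_n\ge n(n-1)/2$.

We first compute $\mathcal D$ in the variable $t$. Eisenstein's theorem, applied to $dG/dt$, provides an integer $A\ge1$ such that, for $j\le X$, the denominator of the coefficient of $t^j$ in $H$ divides $A^{j+1}\operatorname{lcm}(1,\dots,\lfloor X\rfloor)$. If $p$ is good, then $G$ is $p$-integral up to $q^X$ by \eqref{eq:wt2} and \eqref{eq:good}. As $t\in q+q^2\Z_{(p)}[[q]]$, it follows that $H$ is $p$-integral up to $t^X$. Hence $A^{\Sigma+nd}e^{ndB}\mathcal D$ is a nonzero integer.

Next we compute $\mathcal D$ in the variable $z$. Put $\Phi:=-\frac12\sigma^3\wp'$, so that $\Phi(0)=1$. The functions $\Phi$, $\Phi t=\sigma^3\wp$, and $\Phi H=(\sigma^2\wp)(\sigma G)$ are entire. Let $e^C\ge1$ bound them on the circle $|z|=3A$. Cauchy's estimates for the functions $\Phi^{D+d}t^iH^b$ give
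\[
|\mathcal D|\le n!\,e^{Cn(D+d)}(3A)^{-\Sigma}.
\]
Comparing the two computations, we find that
\[
dB\ge\frac{dD-1}2-C(D+d)-d\log A-\log n.
\]
If $d\ge2C+4$ and $D$ is large, then this is at least $D$. The proof of Proposition~\ref{prop:den} is complete.\qed

\section{Shifted Primes and the Proof of Theorem~\ref{thm:main}}\label{sec:sieve}

For a prime $p<h$, define
\begin{equation}\label{eq:S}
S_h(p):=\sum_{1\le j<h/p}a_1(j)j^{1-k}P(jp,h-jp)\,a_2(h-jp).
\end{equation}
Proposition~\ref{prop:den} does not say which primes have large denominators. We must therefore prove that $S_h(p)\ne0$ for nearly all $p$, uniformly in $h$. We do so by showing that the nonzero terms of \eqref{eq:S} usually have distinct $2$-adic valuations.

We need three facts about newforms without complex multiplication. They follow from the Chebotarev density theorem and the openness of the Galois images (see Section 7 of \cite{Serre}).
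\begin{enumerate}
\item[(C1)] The sum of $1/\ell$ over the primes with $a_1(\ell)a_2(\ell)=0$ converges.
\item[(C2)] The primes with $2^K\mid a_2(\ell)$ have a density, and it tends to $0$ as $K\to\infty$.
\item[(C3)] The primes with $a_2(\ell)\equiv2\pmod4$ have positive density.
\end{enumerate}

\subsection{Sieve estimates}

In this subsection $J$ is fixed, $1\le j\le j'\le J$, and implied constants may depend on $J$. We write $(n)_y$ for the largest divisor of $n$ whose prime factors are at most $y$. We compare shifted primes with the usual Kubilius model. Let the $x_\ell$ be independent and uniformly distributed in $\Z_\ell^\times$, and put
\[
\mathbf s_j:=\prod_{\ell\le y}\ell^{\,v_\ell(h-jx_\ell)}.
\]

\begin{lemma}\label{lem:model}
Let $2\le y\le h^{1/10}$, and let $\mathcal S$ be a set of pairs of positive integers not exceeding $h^{1/10}$. The number of primes $p<h/j'$ with $((h-jp)_y,(h-j'p)_y)\in\mathcal S$ is
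\[
\ll y+\frac h{\log y}\Prob\big((\mathbf s_j,\mathbf s_{j'})\in\mathcal S\big).
\]
\end{lemma}

\begin{proof}
Discard the primes $p\le y$, and fix a pair $(s,s')\in\mathcal S$ which occurs. For each $\ell\le y$, the prime $p$ must lie in
\[
\Omega_\ell:=\{x\in\Z_\ell^\times:\ v_\ell(h-jx)=v_\ell(s),\ v_\ell(h-j'x)=v_\ell(s')\}.
\]
This is a union of classes modulo $\ell^{v_\ell(ss')+1}$. Hence the conditions at the primes $\ell\mid6J!ss'$ define a union of classes modulo some $Q\le6J!(ss')^2\ll h^{2/5}$. At every other prime, $\Omega_\ell$ is the complement of at most three classes modulo $\ell$. We apply the upper bound sieve (Theorem 2.2 of \cite{HR}) in each class modulo $Q$. The number of positive integers up to $h$ lying in all the $\Omega_\ell$ is then
\[
\ll h\prod_{\ell\le y}\operatorname{vol}(\Omega_\ell)=h\prod_{\ell\le y}\Big(1-\frac1\ell\Big)\cdot\Prob(\mathbf s_j=s,\ \mathbf s_{j'}=s').
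\]
Summing over $\mathcal S$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:tail}
The following are true for the primes $p<h/j$.
\begin{enumerate}
\item Let $0<\kappa<1/10$ and $h\ge h_0(\kappa)$, and let $\mathcal P$ be a set of primes in $(J,h]$. The number of $p$ for which $h-jp$ has a prime factor in $\mathcal P$ is
\[
\ll\Big(\kappa+\frac1\kappa\sum_{\ell\in\mathcal P}\frac1\ell\Big)\frac h{\log h}.
\]
\item Let $L>J$. The number of $p$ with $\ell^2\mid h-jp$ for some $\ell>L$ is $\ll h/(L\log h)+h^{3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Brun-Titchmarsh inequality, a prime $J<\ell\le h^{1-\kappa}$ divides $h-jp$ for $O(h/(\kappa\ell\log h))$ primes $p$. If $h-jp$ has a prime factor larger than $h^{1-\kappa}$, then $(h-jp)_y\le h^\kappa$ for $y=h^{1/10}$. At most $1/\kappa$ primes exceeding $h^\kappa$ divide $h$, so
\[
\Prob(\mathbf s_j\le h^\kappa)\le\prod_{\substack{h^\kappa<\ell\le y\\ \ell\nmid h}}\Big(1-\frac1{\ell-1}\Big)\ll\kappa.
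\]
Now (1) follows from Lemma~\ref{lem:model} with $j'=j$. For (2), use Brun-Titchmarsh when $\ell\le h^{1/4}$, and the trivial bound $h/\ell^2+1$ when $h^{1/4}<\ell\le h^{1/2}$.
\end{proof}

Let $\rho$ be the additive function given by $\rho(\ell^a):=v_2(a_2(\ell^a))$ if $a_2(\ell^a)\ne0$, and by $\rho(\ell^a):=0$ otherwise. Then $\rho(n)=v_2(a_2(n))$ whenever $a_2(n)\ne0$.

\begin{lemma}\label{lem:anti}
Fix $K\ge0$ and $j<j'$. As $h\to\infty$, the number of primes $p<h/j'$ with $|\rho(h-jp)-\rho(h-j'p)|\le K$ is $o(h/\log h)$.
\end{lemma}

\begin{proof}
Fix $0<\kappa<1/10$, and put $y:=h^\kappa$. We first discard $O(\kappa h/\log h)$ primes.

The number of $p$ with $\ell^a\mid h-jp$ is $O(h/(\ell^a\log h))$ if $\ell^a\le h^{1/2}$, and it is $O(h^{1/2})$ otherwise. Therefore
\[
\sum_p\log\,(h-jp)_y\ll\frac{h\log y}{\log h}+yh^{1/2}\log h\ll\kappa h.
\]
So we may discard the $p$ with $(h-jp)_y>h^{1/10}$. By (C2), there is a $K'=K'(\kappa)$ such that, for large $h$, the primes $y<\ell\le h$ with $2^{K'}\mid a_2(\ell)$ have reciprocal sum at most $\kappa^2$. By Lemma~\ref{lem:tail}, we may discard the $p$ for which $h-jp$ is divisible by such a prime, or by the square of a prime exceeding $y$. We do the same for $j'$.

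For the remaining $p$, the primes exceeding $y$ contribute at most $K'/\kappa$ to each of $\rho(h-jp)$ and $\rho(h-j'p)$. By Lemma~\ref{lem:model}, the number of remaining primes to be counted is
\begin{equation}\label{eq:remain}
\ll y+\frac h{\kappa\log h}\Prob\big(|\rho(\mathbf s_j)-\rho(\mathbf s_{j'})|\le K+K'/\kappa\big).
\end{equation}
Now $\rho(\mathbf s_j)-\rho(\mathbf s_{j'})=\sum_{\ell\le y}\xi_\ell$, where the $\xi_\ell$ are independent and take integer values. The Kolmogorov-Rogozin inequality \cite{Rogozin} states that
\[
\max_c\Prob\Big(\sum_\ell\xi_\ell=c\Big)\ll\Big(\sum_\ell\big(1-\max_c\Prob(\xi_\ell=c)\big)\Big)^{-1/2}.
\]
Suppose that $\ell>\max(J,3)$, that $\ell\nmid h$, and that $a_2(\ell)\equiv2\pmod4$. Then $h/j$ and $h/j'$ are distinct units modulo $\ell$. Hence $\Prob(\xi_\ell=1)\ge1/\ell$ and $\Prob(\xi_\ell=-1)\ge1/\ell$, and this $\ell$ contributes at least $1/\ell$ to the sum on the right. By (C3) and the bound $\sum_{\ell\mid h}1/\ell\ll\log\log\log h$, that sum is $\gg\log\log h$ for large $h$. Thus \eqref{eq:remain} is $o(h/\log h)$. Since $\kappa$ was arbitrary, the lemma follows.
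\end{proof}

\subsection{Nonvanishing of $S_h(p)$}

\begin{proposition}\label{prop:S}
For every $\varepsilon>0$ there is a $J_0\ge1$ with the following property. Let $\delta>0$, let $h$ be admissible and sufficiently large, and put $X:=h/J_0$. Then $S_h(p)=0$ for at most $\varepsilon X/\log X$ primes $p\in(\delta X,X]$.
\end{proposition}

\begin{proof}
We first show that \eqref{eq:S} usually has a nonzero term. By (C1), we can choose $L\ge3$ with
\begin{equation}\label{eq:L}
\frac2L+\sum_{\substack{\ell>L\\ a_2(\ell)=0}}\frac1{\ell-1}<\frac\varepsilon4.
\end{equation}
Put $Q:=4\prod_{\ell\le L}\ell$. Fix an admissible class of $h$ and a reduced class of $p$ modulo $Q$. We claim that there is a $j=2^a\ell_0$, depending only on these classes, with the following properties:
\begin{itemize}
\item $\ell_0>L$ is prime, and $a_1(j)a_2(\ell_0)\ne0$;
\item $(h-jp)_L=2^{a'}$, where $a_2(2^{a'})\ne0$.
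\end{itemize}
If $4\nmid N_i$, then $a_i(2)$ and $a_i(4)$ are not both zero. Indeed, $a_i(2)=\pm2^{k_i/2-1}$ when $N_i$ is even, and $a_i(4)=a_i(2)^2-2^{k_i-1}$ when $N_i$ is odd. If $h$ is even, we take $a=a'=0$. If $h$ is odd and $4\nmid N_1$, we take $a\in\{1,2\}$ with $a_1(2^a)\ne0$, and $a'=0$. In the remaining case, $h$ is odd and $4\nmid N_2$. We then take $a=0$, choose $a'\in\{1,2\}$ with $a_2(2^{a'})\ne0$, and require that $\ell_0p\equiv h-2^{a'}\pmod8$. Modulo each odd $\ell\le L$, we need only keep $\ell_0$ out of two classes. Dirichlet's theorem and (C1) now provide $\ell_0$, which proves the claim.

Let $J_0$ exceed all of these finitely many $j$. For $p\le X$ in the given class, $a_2(h-jp)$ can vanish only if some $\ell>L$ satisfies
\begin{equation}\label{eq:bad}
\ell^2\mid h-jp,\qquad\text{or}\qquad\ell\mid h-jp\ \text{ and }\ a_2(\ell)=0.
\end{equation}
Apply Lemma~\ref{lem:tail} with $J=J_0$, choosing first $\kappa$ small and then $L'$ large. By (C1), the primes $\ell>L'$ satisfy \eqref{eq:bad} for at most $\frac\varepsilon4X/\log X$ primes $p$ in total. For the finitely many $\ell\in(L,L']$ we use the prime number theorem in arithmetic progressions. Within each class modulo $Q$, the two events in \eqref{eq:bad} have relative density at most $1/(\ell(\ell-1))$ and $1/(\ell-1)$ when $\ell\ne\ell_0$. When $\ell=\ell_0$, only the first can occur, with relative density at most $1/L$. By \eqref{eq:L}, we conclude that all but $\frac\varepsilon2X/\log X$ primes $p\le X$ admit a $j<h/p$ with $a_1(j)a_2(h-jp)\ne0$.

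It remains to exclude cancellation. For $p>\delta X$, the sum \eqref{eq:S} involves only $j\le J:=\lceil J_0/\delta\rceil$. The polynomial $P$ is homogeneous and nonzero. We can therefore write $P(x,h-x)=h^rP_h(x)$, where $r$ and the degree and leading coefficient of $P_h\in\Z[x]$ do not depend on $h$. If $P_h(jx)$ is $2$-adically small, then $jx$ is close to one of the at most $\nu$ roots of $P_h$. So the measure of $\{x\in\Z_2:2^K\mid P_h(jx)\}$ tends to $0$ as $K\to\infty$, uniformly in $h$. For a suitable fixed $K$, all but $\frac\varepsilon4X/\log X$ primes $p\le X$ thus satisfy $v_2(P_h(jp))<K$ for every $j\le J$.

Suppose that $p\in(\delta X,X]$ lies in neither exceptional set, and that $S_h(p)=0$. Then \eqref{eq:S} has a nonzero term, and so two of its nonzero terms have the same $2$-adic valuation. For the corresponding $j<j'\le J$, the difference $\rho(h-jp)-\rho(h-j'p)$ is bounded in terms of $J$ and $K$. By Lemma~\ref{lem:anti}, this happens for $o(X/\log X)$ primes.
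\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:trans} and Corollary~\ref{cor:delta}}

All three results follow from the next statement.

\begin{theorem}\label{thm:den}
If $\lambda$ is nondegenerate, then there is a $\delta_1>0$ such that the denominator of $\lambda(\Dhat(h))$ is at least $e^{\delta_1h}$ for every large admissible $h$.
\end{theorem}

\begin{proof}
Take $\delta$ from Proposition~\ref{prop:den}, and take $J_0$ from Proposition~\ref{prop:S} with $\varepsilon=\delta/2$. Put $X:=h/J_0$ and $J:=\lceil J_0/\delta\rceil$. At least $\frac\delta2X/\log X$ primes $p\in(\delta X,X]$ then satisfy
\[
v_p(c(p))\le-k/2\qquad\text{and}\qquad S_h(p)\ne0.
\]
Let $p$ be one of them. By Deligne's bound, the nonzero integer $J!^{\,k-1}S_h(p)$ is
\[
\ll h^{\nu+\frac{k_2-1}2+\frac14}=h^{\frac k2-\frac14}.
\]
Since $p\gg h$, we have $v_p(S_h(p))<k/2$ for large $h$. Hence $v_p(c(p)S_h(p))<0$.

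Now apply $\lambda$ to Theorem~\ref{thm:MO}. The series $\lambda(F)$ is $p$-integral, and so is $c(n)$ unless $n$ is a positive multiple of $p$. By \eqref{eq:bracket} and Lemma~\ref{lem:hecke}, we obtain
\[
-(k-2)!\,\lambda(\Dhat(h))\equiv c(p)S_h(p)\pmod{\Z_{(p)}}.
\]
Each of our primes therefore divides the denominator of $\lambda(\Dhat(h))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exist}, there is a nondegenerate $\lambda$. It maps any finitely generated subgroup of $\C$ to a set of rationals with bounded denominators. Theorem~\ref{thm:den} now gives the result, and the subgroup $\{0\}$ gives the nonvanishing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
We use the notation of Section~\ref{sec:wt2}. The lattice $\Lambda$ contains a real $\omega\ne0$. Its invariants are algebraic, so Schneider's theorem \cite{Schneider} says that $\eta(\omega)/\omega=s+r$ is transcendental. Thus one of $1/r$ and $s/r$ is transcendental. Choose $\lambda$ which vanishes on $\overline\Q$ but not at this number. By \eqref{eq:wt2}, it is nondegenerate. Theorem~\ref{thm:den} gives $\lambda(\Dhat(h))\ne0$, and hence $\Dhat(h)\notin\overline\Q$, for every large admissible $h$.
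\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
Suppose that $\Dhat(h_0)\notin W$. Choose $\lambda$ which vanishes on $W$ but not at $\Dhat(h_0)$. By Theorem~\ref{thm:den}, it is enough to show that $\lambda$ is nondegenerate.

If it is not, then $\Psi=R+c_0$, where $R\in M^!_{-10}(1)$ and $c_0$ is constant. Since $E_{12}$ is orthogonal to $\Delta$, the Bruinier-Funke pairing shows that $E_{12}M^+$ has constant term zero. The same is then true of $E_{12}\Psi$. It is also true of $E_{12}R$, because elements of $M_2^!(1)$ have no constant term. Hence $c_0=0$, and Theorem~\ref{thm:MO} gives $\lambda(\L)\in\C E_2\oplus M_2^!(1)$. The only element of this space which is $O(q)$ is zero. This contradicts $\lambda(\Dhat(h_0))\ne0$.
\end{proof}

\end{document}
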